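\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\newtheorem{quesletter}[thmletter]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title[Undecidability for fixed subgroups of GBS groups]{Undecidability for fixed subgroups of generalised Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

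\begin{document}

\begin{abstract}
We construct a generalised Baumslag--Solitar (GBS) group in which no algorithm decides whether an automorphism has finitely generated fixed subgroup. The same group has an automorphism with undecidable twisted conjugacy problem, whose mapping torus has undecidable conjugacy problem. All of this occurs in a finite index subgroup of every GBS group which has two multiplicatively independent integer moduli and a defining graph with no label $\pm1$.

In the other direction, when the moduli are powers of one integer up to sign, we solve all three problems for automorphisms preserving the Bass--Serre tree of such a graph. The proofs describe fixed subgroups by the components of generalised Collatz graphs.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\phi$ of a group $G$ makes $G$ act on itself by $x\mapsto g^{-1}x\phi(g)$. The stabiliser of the identity is the \emph{fixed subgroup}
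\[
\fix(\phi)=\{g\in G\mid \phi(g)=g\},
\]
and the orbits are the \emph{$\phi$-twisted conjugacy classes}. Three questions about $\phi$ are usually studied together. Is $\fix(\phi)$ finitely generated? Is $\phi$-twisted conjugacy decidable? Is conjugacy decidable in the mapping torus $G\rtimes_\phi\Z$?

For free groups of finite rank the answers are always positive. Fixed subgroups are finitely generated \cite{Gersten}, have rank at most that of the ambient group \cite{BH}, and can be computed \cite{BM}; the two conjugacy problems were solved in \cite{BMMV}. We consider \emph{generalised Baumslag--Solitar (GBS) groups}, the fundamental groups of finite graphs of infinite cyclic groups. Their ordinary conjugacy problem is decidable \cite{Lockhart}, even in logarithmic space \cite{Weiss}. Twisted conjugacy is known to be decidable in dihedral Artin groups \cite{Crowe} and in the solvable Baumslag--Solitar groups \cite{MRV,Roy}, whose fixed subgroups are studied in \cite{MN}.

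The closest earlier work is that of Jones and Logan \cite{JL}. For graphs with no label $\pm1$, they determine when \emph{every} automorphism preserving the Bass--Serre tree has finitely generated fixed subgroup. In the remaining groups, which include all those whose graph has two independent cycles, both behaviours occur, and one would like to know which automorphisms have which. We show that there is no effective criterion.

\begin{thmletter}[Theorem \ref{thm:integers}]\label{A}
There are a GBS group $G$, an element $a\in G$ and an automorphism $\phi$ of $G$ with the following properties, where $\phi_n(g)=a^n\phi(g)a^{-n}$.
\begin{enumerate}
\item The set of $n\in\N$ for which $\fix(\phi_n)$ is finitely generated is not recursive.
\item On this set, no computable function of $n$ bounds the rank of $\fix(\phi_n)$.
\item The $\phi$-twisted conjugacy problem is undecidable.
\item The conjugacy problem in $G\rtimes_\phi\Z$ is undecidable. This group splits as a finite graph of groups whose vertex and edge groups are all $\Z^2$.
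\end{enumerate}
\end{thmletter}

By (4), the least $n$ for which a finite graph of copies of $\Z^n$ can have undecidable conjugacy problem is $2$. Examples with $n=4$ are due to Bogopolski, Martino and Ventura \cite{BMV}. We know of no earlier undecidability result for fixed subgroups or twisted conjugacy in GBS groups. For equalisers of two homomorphisms of free groups, undecidability was recently proved by Carvalho \cite{Carvalho}.

\p{GBS systems}
We use the terminology of \cite{JL}. A finite connected graph with a non-zero integer label at each end of each edge defines a GBS group $G$ acting on a Bass--Serre tree $T$. The pair $(G,T)$ is a \emph{GBS system}, and it is \emph{$1$-free} if no label is $\pm1$. We write $\aut^T(G)$ for the group of automorphisms preserving $T$, and $\beta(G)$ for the first Betti number of the graph. The \emph{modulus} $\Delta(G)\leq\Q^*$ consists of the products of ratios of labels around closed paths. A connected finite cover of the graph defines a finite index subgroup of $G$, which we call a \emph{covering subgroup}.

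\p{Undecidability}
The group in Theorem \ref{A} need not be specially designed. For instance, it can be found with finite index in
\[
\langle a,s,t\mid s^{-1}a^2s=a^4,\ t^{-1}a^2t=a^6\rangle .
\]

\begin{thmletter}[Theorems \ref{thm:integers} and \ref{thm:common}]\label{B}
Let $(G,T)$ be a $1$-free GBS system.
\begin{enumerate}
\item If $\Delta(G)$ contains two multiplicatively independent integers, then some covering subgroup $G'$ satisfies all the conclusions of Theorem \ref{A}, with $\phi\in\aut^T(G')$.
\item Suppose that $\Delta(G)$ is not virtually cyclic and that the labels have a common prime factor. Then in some covering subgroup $G'$, finite generation of $\fix(\phi)$ and $\phi$-twisted conjugacy are undecidable, with $\phi\in\aut^T(G')$ as part of the input.
\end{enumerate}
\end{thmletter}

Doubling all labels does not change the modulus. So every modulus which is not virtually cyclic belongs to some system covered by (2).

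\p{Decidability}
The next theorem shows that a hypothesis on the modulus is needed.

\begin{thmletter}[Theorem \ref{thm:decidable}]\label{C}
Let $(G,T)$ be a $1$-free GBS system. Suppose that $\beta(G)\leq1$, or that $\Delta(G)\leq\langle-1,b\rangle$ for an integer $b\geq1$. Then there are algorithms which, given $\phi\in\aut^T(G)$, decide whether $\fix(\phi)$ is finitely generated, solve the $\phi$-twisted conjugacy problem, and solve the conjugacy problem in $G\rtimes_\phi\Z$.
\end{thmletter}

When the modulus is generated by integers, the two theorems together give the exact boundary.

\begin{corletter}[Corollary \ref{cor:dichotomy}]\label{D}
Let $(G,T)$ be a $1$-free GBS system such that $\Delta(G)$ is generated by integers. Each of the three problems in Theorem \ref{C} is decidable in all covering subgroups of $G$ if and only if $\Delta(G)$ is virtually cyclic.
\end{corletter}

If $G$ is not virtually abelian and no label divides another label at the same vertex, then $\aut^T(G)=\aut(G)$ \cite{Forester,Levitt}. This condition passes to covering subgroups, so for these groups Theorem \ref{C} and Corollary \ref{D} concern all automorphisms.

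\p{Collatz graphs}
Our starting point is the observation of Jones and Logan that, when $\phi$ is the identity on the stabiliser of a fixed vertex, the quotient of the fixed subtree by $\fix(\phi)$ immerses in $T/G$ \cite[Lemma 3.7]{JL}. We treat all automorphisms in an outer class at once, in the spirit of the graph used by Goldstein and Turner for free groups \cite{GT}. The quotients then turn out to be the components of a graph on finitely many copies of $\Z$, whose edges are affine bijections between arithmetic progressions. Every graph of this kind arises, and two relators already lead to well-known problems in number theory.

\begin{thmletter}[Section \ref{sec:examples}]\label{E}
In each group below, let $\phi$ fix $a$ and $s$ and send $t$ to $a^{-1}ta^2$.
\begin{enumerate}
\item In $\langle a,s,t\mid s^{-1}a^2s=a,\ t^{-1}a^2t=a^3\rangle$, the elements $a^n$ with $n\geq1$ are all $\phi$-twisted conjugate if and only if the $3x+1$ conjecture holds.
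\item In $\langle a,s,t\mid s^{-1}a^2s=a^3,\ t^{-1}a^4t=a^6\rangle$, and for $n\geq1$, the group $\fix(\phi_n)$ is finitely generated if and only if the orbit of $n$ under $x\mapsto\lceil 3x/2\rceil$ meets $3+4\Z$. If this holds for all $n\geq1$, then Mahler's $Z$-numbers do not exist.
\end{enumerate}
\end{thmletter}

That piecewise affine maps of $\Z$ can simulate counter machines is due to Conway \cite{Conway}, following Minsky \cite{Minsky}, and arithmetic machines were encoded in HNN extensions by Aanderaa and Cohen \cite{AC}. We also use Morita's reversible machines \cite{Morita} and Bennett's device of running a computation backwards \cite{Bennett}. The main work in Theorem \ref{B} is to carry out a simulation inside a finite cover of a \emph{prescribed} graph, where we can neither choose the labels nor delete unwanted edges.

\p{Remaining cases}
We do not obtain algorithms for automorphisms which preserve no tree, and Theorems \ref{B} and \ref{C} do not exhaust the $1$-free systems. The second group in Theorem \ref{E} has modulus $\langle 3/2\rangle$, and shows that non-integral cyclic moduli lead to problems of Mahler's type. The other gap is the following.

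\begin{quesletter}
Does Theorem \ref{B}(2) hold without the assumption that the labels have a common prime factor?
\end{quesletter}

\section{Preliminaries: GBS groups and Collatz graphs}

This section translates questions about automorphisms into questions about graphs. We take Bass--Serre theory \cite{Serre} for granted.

\subsection{Labelled graphs}

Each edge $e$ of a graph has a reverse $\bar e\neq e$ and an origin $o(e)$. A path is \emph{reduced} if it has no subpath $e\bar e$. A \emph{labelled graph} $\Gamma$ is a finite graph with a non-zero integer $\ell(e)$ for each edge. It defines a graph of infinite cyclic groups with generators $a_v$ and $a_e=a_{\bar e}$ and inclusions $a_e\mapsto a_{o(e)}^{\ell(e)}$. If $\Gamma$ is connected, we obtain a GBS system $(G,T)$ with $T/G=\Gamma$. A graph mapping to $\Gamma$ is always given the pulled back labels.

The \emph{multiplier} of a path $\gamma=e_1\cdots e_k$ is
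\[
\mu(\gamma)=\prod_{i=1}^k\frac{\ell(\bar e_i)}{\ell(e_i)}.
\]
The modulus $\Delta=\Delta(G)$ is the group of multipliers of closed paths. We write $\nu_p$ for the $p$-adic valuation.

\subsection{Collatz graphs}

By \emph{offsets} on $\Gamma$ we mean an arbitrary function $r\colon E\Gamma\to\Z$. No relation between $r(e)$ and $r(\bar e)$ is imposed.

\begin{definition}
The \emph{Collatz graph} $X(\Gamma,r)$ has vertex set $V\Gamma\times\Z$ and edge set $E\Gamma\times\Z$. The edge $(e,k)$ has reverse $(\bar e,k)$ and origin $(o(e),\ell(e)k+r(e))$. The \emph{value} of the vertex $(v,n)$ is $n$.
\end{definition}

We often specify the labels and offsets of an edge by its \emph{rule}
\[
\ell(e)k+r(e)\longmapsto\ell(\bar e)k+r(\bar e).
\]
The projection $X(\Gamma,r)\to\Gamma$ is an immersion, so a path has at most one lift starting at a given vertex. If $\gamma$ has lifts starting at values $m,m'$ and ending at values $n,n'$, then
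\begin{equation}\label{eq:difference}
n-n'=\mu(\gamma)(m-m').
\end{equation}

\p{Inflations}
An \emph{inflation} of a locally finite graph is obtained by finitely many rounds of subdividing edges and replacing vertices by finite trees. The second operation includes attaching a finite tree at each vertex. The components of a graph correspond bijectively to those of any inflation, and the correspondence preserves finiteness and first Betti numbers.

\subsection{Automorphisms preserving the tree}\label{sec:dictionary}

To say that $\phi\in\aut^T(G)$ means that some automorphism $f$ of $T$ satisfies $f(gx)=\phi(g)f(x)$ for all $g\in G$ and $x\in T$. The mapping torus
\[
M=\langle G,\sigma\mid \sigma g\sigma^{-1}=\phi(g)\text{ for }g\in G\rangle
\]
then acts on $T$, possibly with inversions, with $\sigma$ acting as $f$. Elements $x,y\in G$ are $\phi$-twisted conjugate exactly when $x\sigma$ and $y\sigma$ are conjugate by an element of $G$. This is the same as being conjugate in $M$, since a conjugator may be multiplied by a power of $x\sigma$.

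For $\psi\in G\sigma$ we write $\fix(\psi)$ for the centraliser of $\psi$ in $G$, which is the fixed subgroup of the automorphism induced by $\psi$. If $\psi$ fixes a vertex, then $T^\psi$ denotes its fixed subtree. If it fixes no vertex, then $\fix(\psi)$ preserves a line or a geometric edge, and acts on it with cyclic kernel, so $\fix(\psi)$ is finitely generated (compare \cite[Theorem 3.2]{JL}).

\p{The graph of an outer class}
Regard each $a_c$, for $c$ a vertex or edge of $\Gamma$, as generating the stabiliser of a lift $\tilde c$, the lifts of $e$ and $\bar e$ being reverses of one another. For each edge choose $h_e\in G$ taking $o(\tilde e)$ to the lift of $o(e)$, so that $h_ea_eh_e^{-1}=a_{o(e)}^{\ell(e)}$.

Let $\Gamma^\phi$ be the subgraph of vertices and oriented edges of $\Gamma$ fixed by $\sigma$. For $c$ in $\Gamma^\phi$ choose $\sigma_c\in G\sigma$ fixing $\tilde c$, with $\sigma_{\bar e}=\sigma_e$. The elements of $G\sigma$ fixing $\tilde c$ are the $a_c^n\sigma_c$. So we may define offsets on $\Gamma^\phi$ by
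\begin{equation}\label{eq:offsets}
h_e\sigma_eh_e^{-1}=a_{o(e)}^{r(e)}\sigma_{o(e)}.
\end{equation}
Call $c$ \emph{positive} if $\sigma_c$ commutes with $a_c$, and \emph{negative} if it inverts $a_c$; this is the sign of \cite{JL}. By \eqref{eq:offsets}, the sign is constant on each component of $\Gamma^\phi$. Let $X_\phi$ be the graph obtained from $X(\Gamma^\phi,r)$ by reducing the integer coordinate modulo $2$ over the negative components.

\begin{proposition}\label{prop:dictionary}
Let $v,w$ be vertices of $\Gamma^\phi$, let $\psi=a_v^m\sigma_v$, and let $Y$ be the component of $X_\phi$ containing $(v,m)$.
\begin{enumerate}
\item The element $a_w^n\sigma_w$ is $G$-conjugate to $\psi$ if and only if $(w,n)\in Y$.
\item We have $T^\psi/\fix(\psi)\cong Y$. In particular, the rank of $\fix(\psi)$ is at least the first Betti number of $Y$.
\item If $(G,T)$ is $1$-free, then $\fix(\psi)$ is finitely generated if and only if $Y$ is finite.
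\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the forest of pairs $(x,\chi)$, where $\chi\in G\sigma$ and $x$ is a vertex or oriented edge fixed by $\chi$. Its components are the trees $T^\chi\times\{\chi\}$, and $G$ acts by $g(x,\chi)=(gx,g\chi g^{-1})$. Hence the components of $\mathcal F/G$ correspond to the $G$-conjugacy classes of those $\chi$ which fix a vertex, and the component of $\chi$ is $T^\chi/\fix(\chi)$.

Every orbit contains a pair $(\tilde c,a_c^n\sigma_c)$. Two such pairs over $c$ are equivalent only through a power of $a_c$. Conjugation by $a_c$ leaves $n$ unchanged if $c$ is positive, and adds $2$ to it if $c$ is negative. Moreover,
\[
h_e(a_e^k\sigma_e)h_e^{-1}=a_{o(e)}^{\ell(e)k+r(e)}\sigma_{o(e)}.
\]
Thus $\mathcal F/G\cong X_\phi$. This proves (1) and (2), since a group acting on a tree maps onto the fundamental group of the quotient graph.

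If $Y$ is finite, then $\fix(\psi)$ is the fundamental group of a finite graph of cyclic groups, so is finitely generated. Suppose that $Y$ is infinite. It then lies over a positive component, so $\fix(\psi)$ contains the full stabiliser $G_x$ of each vertex $x\in T^\psi$. As in \cite[Lemma 2.7]{JL}, the action on $T^\psi$ is minimal: if $x$ lay outside an invariant subtree, then $G_x$ would fix the first edge from $x$ towards that subtree, contradicting $1$-freeness. A minimal action of a finitely generated group on a tree has finite quotient \cite[Proposition 7.9]{Bass}, so $\fix(\psi)$ is not finitely generated.
\end{proof}

All offsets occur, already for the twist automorphisms studied in \cite{Levitt,JL}.

\begin{lemma}\label{lem:twists}
Let $r$ be offsets on a connected labelled graph $\Gamma$, and let $v_0\in V\Gamma$. There is $\phi\in\aut^T(G)$, computable from $r$, for which $X_\phi=X(\Gamma,r)$ and $\sigma=\sigma_{v_0}$. Its mapping torus is a graph of copies of $\Z^2$ over $\Gamma$.
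\end{lemma}

\begin{proof}
Place the free abelian group $\langle a_c,\sigma_c\rangle$ at each vertex and edge $c$, with inclusions
\[
a_e\mapsto a_{o(e)}^{\ell(e)},\qquad \sigma_e\mapsto a_{o(e)}^{r(e)}\sigma_{o(e)}.
\]
Let $M$ be the fundamental group. Map $M$ onto $\Z$ by sending each $\sigma_c$ to $1$, and each $a_c$ and each stable letter to $0$. Every vertex and edge group maps onto $\Z$. So the kernel has the same orbits as $M$ on the Bass--Serre tree, and its quotient graph of groups is the one defined by $\Gamma$. The kernel and the tree are therefore $G$ and $T$. Let $\phi$ be conjugation by $\sigma_{v_0}$. Every vertex and edge is positive, and \eqref{eq:offsets} holds by construction.

Explicitly, write elements of $G$ as loops at $v_0$ in the letters $a_v$ and $e$, subject to $a_{o(e)}^{\ell(e)}e=e\,a_{o(\bar e)}^{\ell(\bar e)}$. Then $\phi$ is the substitution
\[
a_v\mapsto a_v,\qquad e\mapsto a_{o(e)}^{-r(e)}\,e\,a_{o(\bar e)}^{r(\bar e)}.\qedhere
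\]
\end{proof}

With $a=a_{v_0}$, the automorphism $\phi_n$ of the introduction is conjugation by $a^n\sigma$. Its fixed subgroup is thus described by the component of $(v_0,n)$.

\subsection{Two examples}\label{sec:examples}

The $3x+1$ conjecture asserts that every positive integer reaches $1$ under the map given by $2k\mapsto k$ and $2k+1\mapsto3k+2$; see \cite{Lagarias}. A \emph{$Z$-number} is a real $\xi>0$ such that the fractional part of $\xi(3/2)^k$ is less than $1/2$ for all $k\geq0$. Mahler asked whether one exists \cite{Mahler}.

\begin{proof}[Proof of Theorem \ref{E}]
Both automorphisms have the form in Lemma \ref{lem:twists}, on a graph with one vertex. In (1) the rules are $2k\mapsto k$ and $2k+1\mapsto 3k+2$. Two integers lie in the same component exactly when their forward orbits meet, so Proposition \ref{prop:dictionary}(1) gives the statement.

In (2) the rules are $2k\mapsto3k$ and $4k+1\mapsto6k+2$. Together they give the restriction of $x\mapsto\lceil3x/2\rceil$ to the complement of $3+4\Z$. This map is injective and increases every positive integer. So the component of $n\geq1$ is finite exactly when its forward orbit meets $3+4\Z$, and Proposition \ref{prop:dictionary}(3) applies.

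The last assertion is Mahler's observation. Write $\xi(3/2)^k=n_k+\theta_k$ with $n_k\in\Z$ and $0\leq\theta_k<1/2$. Then $n_{k+1}=\lceil 3n_k/2\rceil$, and if $n_k$ is odd then $\theta_k\geq1/3$ and $\theta_{k+1}<1/4$. Hence no two consecutive $n_k$ are odd, and so no $n_k$ lies in $3+4\Z$. Since $n_k\geq1$ for large $k$, the assertion follows.
\end{proof}

\section{Undecidability in covering subgroups}

In this section we prove Theorems \ref{A} and \ref{B}. We first show that finite covers of a given labelled graph can imitate Collatz graphs with other labels, and then build Collatz graphs which run a counter machine.

\subsection{Collatz graphs of finite covers}

Fix a connected $1$-free labelled graph $\Gamma$ with first Betti number at least $2$ and modulus $\Delta$. A pair $(\alpha,\alpha')$ of positive integers is \emph{admissible} if $\alpha'/\alpha\in\Delta$ and $\nu_p(\Delta)\neq\{0\}$ for every prime $p$ dividing $\alpha$. Fix a finite set $\mathcal P$ of admissible pairs containing $(1,1)$.

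\begin{lemma}\label{lem:paths}
There are distinct edges $e_1,e_2,e_3$ with a common origin $v$, a positive multiple $N$ of $\ell(e_1)$, and for each $(\alpha,\alpha')\in\mathcal P$ a positive multiple $\alpha^*$ of $\alpha$, with the following property. For all $i,j\in\{1,2,3\}$ there is a reduced closed path which begins with $e_i$, ends with $\bar e_j$, has multiplier $\alpha'/\alpha$, and lifts to $X(\Gamma,0)$ at $(v,n)$ if and only if $N\alpha^*$ divides $n$. For the pair $(1,1)$ we have $\alpha^*=1$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be obtained from $\Gamma$ by repeatedly deleting vertices of valence one. It has a vertex $v$ with three distinct edges $e_1,e_2,e_3$. Let $\widehat\Gamma$ be the cover of $\Gamma_0$ associated with the kernel of $\mu\colon\pi_1(\Gamma_0,v)\to\Delta$, with base vertex $\hat v$. All paths from $\hat v$ to a vertex $x$ have the same multiplier $\mu(x)$, and $\Delta$ acts by deck transformations with $\mu(\delta x)=\delta\mu(x)$.

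The kernel of $\mu$ is normal, and it is non-trivial because $\pi_1(\Gamma_0)$ is non-abelian. Its minimal subtree in the universal cover of $\Gamma_0$ is therefore the whole tree. So every edge of $\widehat\Gamma$ lies on a cyclically reduced closed path. It follows that every finite subgraph of $\widehat\Gamma$ lies in a finite connected subgraph with no vertex of valence one.

The projection of a path starting at $\hat v$ lifts to $X(\Gamma,0)$ at $(v,n)$ exactly when each of its edges $e$ satisfies
\[
\mu(o(e))\,n\in\ell(e)\Z .
\]
This condition is the same for $e$ and $\bar e$. For a finite subgraph $\Lambda$ with at least one edge, let $I(\Lambda)$ be the set of $n\in\Q$ satisfying it for all edges of $\Lambda$. This is an infinite cyclic group, and $I(\delta\Lambda)=\delta^{-1}I(\Lambda)$.

For each pair in $\mathcal P$, admissibility lets us choose a finite set $D\subset\Delta$, containing $1$ and $\alpha'/\alpha$, such that $\alpha$ divides the least common denominator $\alpha^*$ of $D$. For $(1,1)$ take $D=\{1\}$. Choose a finite connected subgraph $\Lambda$ with no vertex of valence one, containing the lifts of $e_1,e_2,e_3$ at $\hat v$, and containing $\delta\hat v$ for all $\delta$ in all the sets $D$. Then $I(\Lambda)=N\Z$ for a positive multiple $N$ of $\ell(e_1)$.

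For a given pair, the graph $\Lambda'=\bigcup_{\delta\in D}\delta\Lambda$ is connected, and
\[
I(\Lambda')=\bigcap_{\delta\in D}\delta^{-1}N\Z=N\alpha^*\Z.
\]
It is standard that in a finite connected graph with all valences at least two and some valence at least three, any two oriented edges are the first and last edges of a reduced path. Joining such paths along their end edges, we find a reduced path in $\Lambda'$ from $\hat v$ to $(\alpha'/\alpha)\hat v$ which has the required first and last edges and crosses every edge of $\Lambda'$. Its projection is the required path.
\end{proof}

Fix one such path for each pair in $\mathcal P$ and each $i,j$, and let $\lambda$ bound their lengths. Let $L$ be the least common multiple of the labels of $\Gamma$, and put
\[
Q=L^{\lambda+4}.
\]
It will be important that $N$ and $Q$ depend only on $\Gamma$ and $\mathcal P$.

\begin{proposition}\label{prop:cover}
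Let $\Theta$ be a connected labelled graph with $(\ell(e),\ell(\bar e))\in\mathcal P$ for every edge. There is a connected finite cover $\Gamma'$ of $\Gamma$, with $V\Theta\subset V\Gamma'$, such that the following holds. Let $r$ be offsets on $\Theta$, and let $Y$ be a union of components of $X(\Theta,r)$. Suppose that either
\begin{enumerate}
\item[(a)] the labels of $\Gamma$ have a common prime factor, or
\item[(b)] over each vertex of $\Theta$, the values of $Y$ lie in at most four classes modulo $Q$.
\end{enumerate}
Then there are offsets $r'$ on $\Gamma'$ such that a union of components of $X(\Gamma',r')$ is an inflation of $Y$, with $(s,m)\in Y$ corresponding to $(s,Nm)$. In case (a), the offsets $r'$ are computable from $r$.
\end{proposition}

\begin{proof}
\emph{Step 1: preparing $\Theta$.} Orient each geometric edge. Replace an edge with labels $(\alpha,\alpha')$ by $h=\alpha^*/\alpha$ parallel edges with labels $(h\alpha,h\alpha')$, by splitting its rule according to the class of $k$ modulo $h$. This does not change the Collatz graph. Next replace each vertex by a tree whose edges have the rule $k\mapsto k$, so that all valences become at most three. This inflates $Y$ and preserves (b).

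\emph{Step 2: an immersion.} Replace each edge $e$ by a copy of the corresponding path from Lemma \ref{lem:paths}, choosing the indices so that the paths leaving any one vertex begin with different edges $e_i$. We obtain a subdivision $\Theta'$ of $\Theta$ and an immersion $\Theta'\to\Gamma$. Give the first edge of the path the offset $Nr(e)$, and the reverse of its last edge the offset $Nr(\bar e)$. Set all other offsets on the path equal to $0$.

By Lemma \ref{lem:paths}, the complete lifts of this path are exactly those from the value $N(\ell(e)k+r(e))$ to the value $N(\ell(\bar e)k+r(\bar e))$, for $k\in\Z$. A lift which starts at either end and is not complete is a finite arc with a free end. Hence the components of the Collatz graph of $\Theta'$ through the vertices $(s,Nm)$, for $(s,m)\in Y$, form an inflation $Y'$ of $Y$.

\emph{Step 3: the cover.} Attach trees to $\Theta'$ to make it a cover of $\Gamma$, and let $\Theta''$ be the neighbourhood of radius $3$ of $\Theta'$ in this cover. Complete the finite immersed graph $\Theta''$ to a finite cover as in \cite{Stallings}: add vertices until all fibres have the same size, and then extend the partial bijection over each edge to a bijection. Let $\Gamma'$ be the component containing $\Theta''$. It does not depend on $r$ or $Y$. It remains to choose offsets outside $\Theta'$ so that at most finite trees are attached to $Y'$.

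\emph{Step 4: case (a).} Let $p$ divide all labels of $\Gamma$. Then $p$ divides $N$ and every offset on $\Theta'$, so it divides every value of $Y'$. Give all remaining oriented edges the offset $1$. None of them lifts at a vertex of $Y'$, so $Y'$ is a union of components of $X(\Gamma',r')$.

\emph{Step 5: case (b).} By \eqref{eq:difference}, lifts of an edge starting at values congruent modulo $L^{j+1}$ end at values congruent modulo $L^j$. Each vertex of $Y'$ is reached from one of the two ends of a path of length at most $\lambda$. So over each vertex of $\Theta'$, the values of $Y'$ lie in at most $8$ classes modulo $L^4$.

We work outwards along the attached trees. Suppose that the values reached at the origin of an outward edge $e$ lie in at most $2^j$ classes modulo $L^{j+1}$. Since $|\ell(e)|\geq2$ and $\ell(e)$ divides $L$, we can choose $r'(e)$ so that at most half of these classes are congruent to $r'(e)$ modulo $\ell(e)$. Put $r'(\bar e)=0$. In this way, the values reached over a vertex at distance $1$, $2$ or $3$ from $\Theta'$ lie in at most $4$, $2$ or $1$ classes modulo $L^3$, $L^2$ or $L$ respectively.

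An edge $e$ outside $\Theta''$ can have its origin in $\Theta''$ only at distance $3$ from $\Theta'$. For such an edge choose $r'(e)$ to avoid, modulo $\ell(e)$, the one class that may be reached there. These choices do not conflict, as $r'(e)$ and $r'(\bar e)$ are independent. Choose all other offsets arbitrarily. The components meeting $Y'$ now lie over $\Theta''$, and are obtained from $Y'$ by attaching trees of depth at most $3$.
\end{proof}

\subsection{Counter machines}

A \emph{two-counter machine} consists of a finite set $S$ of states and a partial map $F$ from the set $S\times\N^2$ of configurations to itself, where $0\in\N$. A \emph{region} is a set of configurations specified by a state and by which of the two counters vanish. On each region, either $F$ is undefined, or it passes to a fixed state and adds to the counters a fixed vector from $\{(0,0),\pm(1,0),\pm(0,1)\}$. The \emph{run} from a configuration is its sequence of iterates, continued for as long as $F$ is defined.

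\begin{theorem}[Minsky \cite{Minsky}, Morita \cite{Morita}]\label{thm:morita}
There is a two-counter machine for which $F$ is injective, with a state $s_0$ not occurring in the image of $F$, such that
\[
W=\{i\in\N\mid\text{the run from $(s_0,i,0)$ is finite}\}
\]
is not recursive.
\end{theorem}

To obtain this form of the statement, start with a deterministic counter machine which accepts a non-recursive set and has no instruction entering its initial state. Morita's construction replaces instructions by subroutines on new states, so it keeps the latter property, and it yields a reversible two-counter machine accepting an encoding of the same set. An algorithm for $W$ would decide that set, since a finite run can be inspected.

Fix this machine. As $F$ is injective and $s_0$ is never entered, no run from $(s_0,i,0)$ repeats a configuration.

\p{Encoding the counters}
Suppose that $p,q$ are primes and $A,B$ are positive rationals with
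\begin{equation}\label{eq:AB}
\nu_p(A)>0=\nu_q(A),\qquad \nu_q(B)>0=\nu_p(B).
\end{equation}
Let $K\geq1$, and let $c$ be an integer coprime to $pq$. The \emph{$c$-code} of a configuration $(s,i,j)$ is $(s,cA^{Ki}B^{Kj})$, provided that $m=cA^{Ki}B^{Kj}$ is an integer. Distinct configurations have distinct $c$-codes. We have $i=0$ exactly when $p\nmid m$, and $j=0$ exactly when $q\nmid m$. Accordingly, each pair $(s,\rho)$ with $s\in S$ and $\rho\in\Z$ determines a region, which depends only on $s$ and on $\rho$ modulo $pq$.

We build a labelled graph $\Theta_K$ with offsets, starting from the vertex set $S$. Take $s\in S$ and $0\leq\rho<pq$. If $F$ is undefined on the region of $(s,\rho)$, call this pair \emph{halting} and add nothing. Otherwise $F$ passes to a state $s'$ and adds a vector $(\epsilon,\eta)$. Write
\[
\delta(s,\rho)=A^\epsilon B^\eta=\alpha'/\alpha
\]
with $\alpha,\alpha'$ positive and coprime. Join $s$ to $s'$ by a new path, consisting of one edge with rule $pqk+\rho\mapsto pqk+\rho$ followed by $K$ edges with rule $\alpha k\mapsto\alpha'k$. Finally, keep only the component containing $s_0$.

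\begin{lemma}\label{lem:run}
Suppose that $(s_0,i,0)$ has a $c$-code. Truncate its run just before the first configuration with no $c$-code, if there is one, and regard the result as a path. The component of the $c$-code of $(s_0,i,0)$ in the Collatz graph of $\Theta_K$ is an inflation of this path. Its vertices over $S$ are exactly the $c$-codes of the configurations on the path.
\end{lemma}

\begin{proof}
If $m$ and $\delta^Km$ are integers, then so is $\delta^hm$ for $0\leq h\leq K$. Hence, whenever a configuration and its image under $F$ both have $c$-codes, these codes are joined by a lift of the appropriate path.

Conversely, consider a complete lift of one of the paths, with a $c$-code at one of its ends. The value at the other end is an integer $cA^{Ki'}B^{Kj'}$ with $i',j'\in\Z$, and \eqref{eq:AB} forces $i',j'\geq0$. So both ends are $c$-codes. The first edge of the path ensures that the initial configuration lies in the correct region, so the lift represents a step of $F$. All other lifts leaving a $c$-code are finite arcs with a free end. The lemma follows, since $F$ is injective and $(s_0,i,0)$ has no preimage.
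\end{proof}

\p{Doubling}
Let $\Xi$ be a labelled graph with offsets and a set of halting pairs. Its \emph{double} consists of $\Xi$ and a copy $\Xi^*$, together with an edge from $s$ to $s^*$ with rule $pqk+\rho\mapsto pqk+\rho$ for each halting pair $(s,\rho)$. Call a vertex $(s,m)$ \emph{halting} if such an edge lifts there. Let $Y$ be the component of a vertex $(s,m)$ in the Collatz graph of $\Xi$. In the Collatz graph of the double, the component of $(s,m)$ is finite if and only if $Y$ is finite, and it contains $(s^*,m)$ if and only if $Y$ has a halting vertex.

\subsection{Two independent integer moduli}

The following theorem contains Theorem \ref{B}(1), and hence Theorem \ref{A}.

\begin{theorem}\label{thm:integers}
Let $(G,T)$ be a $1$-free GBS system whose modulus contains two multiplicatively independent integers. Then there are a covering subgroup $G'$, an element $a\in G'$ and $\phi\in\aut^T(G')$ satisfying conclusions (1)--(4) of Theorem \ref{A}.
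\end{theorem}

\begin{proof}
The hypothesis implies that $\beta(G)\geq2$. After squaring, we have independent integers $A_1,B_1>1$ in $\Delta$. Among the primes $l$ dividing $A_1B_1$, let $p$ maximise and $q$ minimise $\nu_l(A_1)/\nu_l(B_1)\in[0,\infty]$. These two ratios are different, by independence. It follows that
\[
A=A_1^{\nu_q(B_1)}B_1^{-\nu_q(A_1)},\qquad B=B_1^{\nu_p(A_1)}A_1^{-\nu_p(B_1)}
\]
are integers in $\Delta$ satisfying \eqref{eq:AB}. Take
\[
\mathcal P=\{(1,1),(pq,pq),(1,A),(A,1),(1,B),(B,1)\},
\]
and let $N$ and $Q$ be the resulting constants. Every element of a finite monoid has an idempotent power, so we can now choose $K\geq1$ with
\[
A^{2K}\equiv A^K\quad\text{and}\quad B^{2K}\equiv B^K\pmod Q.
\]

Add to $\Theta_K$ a loop with rule $k\mapsto k$ at each vertex in $S$, and let $\Theta$ be the double of the result. It is connected, because $W$ is non-empty, and its pairs of labels lie in $\mathcal P$. As $A$ and $B$ are integers, every configuration has a $1$-code. Let $Y_i$ be the component of $(s_0,A^{Ki})$. By Lemma \ref{lem:run},
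\begin{equation}\label{eq:halting}
i\in W\iff Y_i\text{ is finite}\iff (s_0^*,A^{Ki})\in Y_i .
\end{equation}
Because of the added loops, the first Betti number of $Y_i$ is at least the length of the run from $(s_0,i,0)$.

Let $Y$ be the union of all the $Y_i$ and their images under the symmetry of the double. Over a given vertex of $\Theta$, every value of $Y$ is an integer $A^xB^y$, where the classes of $x$ and $y$ modulo $K$ depend only on that vertex. Here $x,y\geq0$ by \eqref{eq:AB}. Writing $x_0,y_0$ for their least non-negative residues, the value is congruent modulo $Q$ to $A^{x_0}B^{y_0}$ times one of
\[
1,\quad A^K,\quad B^K,\quad A^KB^K.
\]
So Proposition \ref{prop:cover}(b) applies. Let $G'$ be the group of the cover $\Gamma'$, and let $\phi$ be given by Lemma \ref{lem:twists} for the offsets $r'$ and the base vertex $s_0$. Put $a=a_{s_0}$ and $a_*=a_{s_0^*}$, write $\sigma_{s_0^*}=u\sigma$ with $u\in G'$, and let $n_i=NA^{Ki}$.

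By \eqref{eq:halting} and Proposition \ref{prop:dictionary}, the following are equivalent:
\begin{itemize}
\item $i\in W$;
\item $\fix(\phi_{n_i})$ is finitely generated;
\item $a^{n_i}$ and $a_*^{n_i}u$ are $\phi$-twisted conjugate;
\item $a^{n_i}\sigma$ and $a_*^{n_i}u\sigma$ are conjugate in the mapping torus.
\end{itemize}
This gives (1), (3) and (4), the splitting in (4) coming from Lemma \ref{lem:twists}. The rank of $\fix(\phi_{n_i})$ is at least the length of the run from $(s_0,i,0)$. A computable bound as in (2) would therefore give a computable bound on the lengths of the finite runs, and so would decide $W$.
\end{proof}

\subsection{Labels with a common factor}

When $A$ and $B$ are not integers, a run can proceed only for as long as $c$ clears the denominators. We therefore make the Collatz graph try one value of $c$ after another, retracing the run each time it fails.

\begin{theorem}[Theorem \ref{B}(2)]\label{thm:common}
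Let $(G,T)$ be a GBS system whose labels have a common prime factor and whose modulus is not virtually cyclic. Then there is a covering subgroup $G'$ in which finite generation of $\fix(\phi)$ and $\phi$-twisted conjugacy are undecidable, with $\phi\in\aut^T(G')$ as part of the input.
\end{theorem}

\begin{proof}
The system is $1$-free and $\beta(G)\geq2$. There are primes $p,q$ for which $(\nu_p,\nu_q)\colon\Delta\to\Z^2$ has image of finite index. So there are positive $A,B\in\Delta$ satisfying \eqref{eq:AB}, and their denominators are coprime to $pq$. Take $K=1$, and let $d$ be the product of the numerators and denominators of $A$ and $B$. For $0\leq\rho<d$, say that $(s,\rho)$ \emph{overflows} if $F$ is defined on its region and $\delta(s,\rho)\rho\notin\Z$.

Take two copies $\Theta^+$ and $\Theta^-$ of $\Theta_1$. For each overflowing pair, join $s^+$ to $s^-$ by an edge with rule $dk+\rho\mapsto dk+\rho$. Given $i\in\N$, let $m_0$ be the numerator of $A^i$, and also join $s_0^-$ to $s_0^+$ by an edge with rule
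\[
k\longmapsto k+pqm_0.
\]
Call the result $\Xi$. Only one offset depends on $i$; the labelled graph does not, and its pairs of labels are admissible.

For $z\in\Z$ put $m_z=m_0(1+pqz)$ and $c_z=m_zA^{-i}$. Then $c_z$ is an integer multiple of $1+pqz$ and is coprime to $pq$, and $(s_0,m_z)$ is the $c_z$-code of $(s_0,i,0)$. Let $R_z^\pm$ be the component of $(s_0^\pm,m_z)$ in the Collatz graph of $\Theta^\pm$. By Lemma \ref{lem:run}, each has just one vertex over $s_0^\pm$, so they are pairwise distinct. The further edges meeting them in the Collatz graph of $\Xi$ are exactly the following. The start of $R_z^-$ is joined to the start of $R_{z+1}^+$. If the run is truncated for $c_z$, then the end of $R_z^+$ is joined to the end of $R_z^-$. Let $Y_i$ be the component containing $R_0^+$.

Suppose that $i\notin W$. Then no $R_z^\pm$ has a halting vertex, and for each $z$ either $R_z^+$ is infinite or it is connected to $R_{z+1}^+$. So $Y_i$ is infinite and has no halting vertex.

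Suppose that $i\in W$. Then all $R_z^\pm$ are finite. There is an integer $C$, coprime to $pq$, such that the run is not truncated when $C$ divides $c_z$. This happens for some $z\geq0$ and for some $z<0$. Among the $z$ for which the run is not truncated, let $z_+$ be the least non-negative one and $z_-$ the greatest negative one. Then $Y_i$ is made up of $R_{z_-}^-$, $R_{z_+}^+$ and the $R_z^\pm$ with $z_-<z<z_+$. So $Y_i$ is finite and has a halting vertex.

Thus, in the double $\Theta$ of $\Xi$, the component of $(s_0^+,m_0)$ is finite if and only if $i\in W$, and it contains the copy of this vertex if and only if $i\in W$. Proposition \ref{prop:cover}(a) gives a cover $\Gamma'$ independent of $i$, and offsets on it computable from $i$. Lemma \ref{lem:twists} and Proposition \ref{prop:dictionary} now reduce membership in $W$ to each of the two problems in the group of $\Gamma'$.
\end{proof}

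\section{Decidable cases}

We now prove Theorem \ref{C}. Even with a single integer modulus, components can be infinite, so exploring the Collatz graph is not enough.

\subsection{Algorithms for Collatz graphs}

The proof below summarises the paths that return to their initial height. Related ideas are used for rational subsets of solvable Baumslag--Solitar groups in \cite{CCZ}.

\begin{proposition}\label{prop:algorithms}
Let $\Gamma$ be a connected labelled graph which has first Betti number at most $1$, or modulus contained in $\langle-1,b\rangle$ for an integer $b\geq1$. Given offsets $r$, one can decide whether the component of a given vertex of $X(\Gamma,r)$ is finite, and whether two given vertices lie in the same component.
\end{proposition}

\begin{proof}
Suppose first that the modulus lies in no group $\langle-1,b\rangle$. Then $\Gamma$ has a unique cycle, whose multiplier is not an integer in either direction. As in \cite{JL}, all components are finite. Indeed, an embedded ray would eventually wind around the cycle, with multiplier $\mu$ say. By \eqref{eq:difference}, its successive values over one vertex would satisfy $n_{k+1}-n_k=\mu^k(n_1-n_0)\neq0$ for all $k\geq0$, which is impossible for $\mu\notin\Z$. Both problems are then solved by exploring the component.

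So assume that the modulus lies in $\langle-1,b\rangle$. A double cover of $\Gamma$ induces a double cover of the Collatz graph, and it suffices to solve the problems there. We may therefore assume that the multipliers of closed paths are powers of $b$. Choose paths $\gamma_v$ from a base vertex to each $v$, and a non-zero integer $C$ such that every $C/\mu(\gamma_v)$ is an integer. Rescale the values over $v$ by this integer. Each rule, suitably oriented, becomes $y\mapsto b^jy+c$ on an arithmetic progression, with $j\geq0$ and $c\in\Z$.

Now subdivide the edges with $j\geq2$, which inflates the components, and split the progressions so that they have a common difference $L$. We are left with a graph on $V\times\Z$, with $V$ finite, given by finitely many families of edges
\[
(v,y)\longrightarrow(w,b^\epsilon y+c)\qquad(y\equiv\rho\bmod L),
\]
where $\epsilon\in\{0,1\}$. Call these edges \emph{level} or \emph{rising} according as $\epsilon$ is $0$ or $1$. If $b=1$, we take all edges to be level. The \emph{height} along a path starts at $0$, and changes by $+1$ or $-1$ when a rising edge is crossed forwards or backwards. If the height is never negative and $k\in\Z$, then adding $b^hkL$ to each value at height $h$ gives another path.

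\begin{claim}\label{claim:pump}
A component is infinite if and only if it contains a path from some $(v,y)$ to some $(v,y')$, with $y\neq y'$ and $y\equiv y'\bmod L$, whose height is never negative.
\end{claim}

\begin{proof}[Proof of Claim]
Let such a path have final height $h$. Shifting it as above gives a path from $(v,y')$ to $(v,y'+b^h(y'-y))$. Repeating this, we obtain a strictly monotone sequence of values in the component.

Conversely, an infinite component contains an embedded ray. If the height along the ray is bounded below, then infinitely many of its vertices are no higher than any later vertex. Otherwise, infinitely many are no higher than any earlier vertex. In either case two of these vertices agree in $V\times\Z/L\Z$. The segment between them, read forwards in the first case and backwards in the second, is the required path.
\end{proof}

To decide finiteness, explore the component until it is exhausted or a path as in Claim \ref{claim:pump} appears.

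For connectivity, let $\approx$ be the smallest equivalence relation on $V\times\Z$ which identifies the ends of each level edge and satisfies the following condition:
\begin{equation}\label{eq:closure}
\text{if $x\to x_1$ and $x'\to x_1'$ are rising and $x_1\approx x_1'$, then $x\approx x'$.}
\end{equation}
Each class is contained in a component.

\begin{claim}\label{claim:classes}
The relation $\approx$ is invariant under translating all values by $L$. The class of any vertex can be computed, as a finite union of points and arithmetic progressions.
\end{claim}

\begin{proof}[Proof of Claim]
An invariant equivalence relation $\sim$ is determined by the finitely many sets
\[
J(x,x')=\{k\in\Z\mid x\sim x'+kL\},\qquad x,x'\in V\times\{0,\dots,L-1\}.
\]
Each $J(x,x)$ is a subgroup of $\Z$, and $J(x,x')$ is empty or a coset of it. Hence ascending chains of invariant equivalence relations stabilise. If $\sim$ is generated by the translates of finitely many given pairs, then $J(x,x')$ is the set of total weights of paths from $x$ to $x'$ in a finite graph with integer weights, where reversing an edge negates its weight. It can be computed from a spanning forest and a greatest common divisor.

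Start with the relation generated by the level edges. Repeatedly add the pairs demanded by \eqref{eq:closure}, and pass to the equivalence relation they generate. Invariance persists, because translating the source of a rising edge by $L$ translates its target by $bL$. For two given families of rising edges, the pair $(x,x'+kL)$ is demanded exactly when $bk$ lies in a known set, which is empty or a coset. These $k$ again form the empty set or a coset, and it suffices to add the translates of at most two of these pairs. So every stage is computable. The chain stabilises, and the first stage which adds nothing is $\approx$.
\end{proof}

If $x\to x_1$ is a rising edge, call the class of $x$ the \emph{parent} of the class of $x_1$. By \eqref{eq:closure} a class has at most one parent. By Claim \ref{claim:classes} we can decide whether it has one, and find it if so. Every edge lies within a class or joins a class to its parent. Hence two vertices lie in the same component if and only if the sequences formed by their classes and the iterated parents of these classes have a common term.

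It remains to see that these sequences have finitely many distinct terms. We may assume that $b\geq2$. Both $\approx$ and the set of targets of rising edges are invariant under translation by $bL$. So if the class of $(v,y)$ contains such a target, then it contains one whose value is within a uniformly bounded distance of $y$. The parent therefore contains a vertex with value of absolute value at most $(|y|+C')/b$, where $C'$ is independent of $(v,y)$. Thus the iterated parents all meet a fixed finite set of vertices, and we can list them until they stop or repeat.
\end{proof}

\subsection{Algorithms for automorphisms}

\begin{theorem}[Theorem \ref{C}]\label{thm:decidable}
Let $(G,T)$ be a $1$-free GBS system with $\beta(G)\leq1$, or with $\Delta(G)\leq\langle-1,b\rangle$ for an integer $b\geq1$. Then finite generation of $\fix(\phi)$, $\phi$-twisted conjugacy, and conjugacy in $G\rtimes_\phi\Z$ are decidable, uniformly in $\phi\in\aut^T(G)$.
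\end{theorem}

\begin{proof}
Normal forms allow us to compute in $G$ and in $T$. A $\phi$-equivariant graph map $T\to T$ is specified by the images of finitely many vertices, subject to finitely many checkable conditions. So we can find the map $f$ of Section \ref{sec:dictionary}, together with its inverse, by exhaustive search. We can then compute in the mapping torus $M$, compute its action on $T$, and find the offsets and signs for any power of $\phi$. For $\psi\in M$, the midpoint of any segment $[x,\psi x]$ yields a fixed vertex, an inverted edge or a point on the axis.

If $\sigma$ fixes no vertex, then $\fix(\phi)$ is finitely generated. Otherwise $\sigma$ determines a vertex of $X_\phi$. The part of $X_\phi$ over the negative components is finite, and Proposition \ref{prop:algorithms} applies over each positive component. So finite generation is decidable by Proposition \ref{prop:dictionary}(3).

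Twisted conjugacy is a special case of conjugacy in $M$, so it remains to decide whether $\psi,\psi'\in M$ are conjugate. We may assume that both lie in the same coset $G\sigma^k$, and that both or neither fix a vertex. The stabiliser $M_x$ of a vertex is generated by a generator $a$ of $G_x$ and a computable element $\tau\notin G$ normalising $\langle a\rangle$. Thus $P_x=\langle a,\tau^2\rangle$ is free abelian of rank two and has finite index in $M_x$.

Suppose that $\psi$ fixes a vertex $x$. Then $\psi$ commutes with a known element of $G\sigma^l$ for some $l\geq1$, namely $\psi^{\pm1}$ if $k\neq0$ and $\tau^{\pm2}$ if $k=0$. So $\psi$ and $\psi'$ are conjugate if and only if $\sigma^j\psi\sigma^{-j}$ is $G$-conjugate to $\psi'$ for some $0\leq j<l$. These are instances of $\phi^k$-twisted conjugacy, and they are decided by Proposition \ref{prop:dictionary}(1) for $\phi^k$, together with Proposition \ref{prop:algorithms}.

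Suppose that neither element fixes a vertex. Here the problem is linear, as it is for hyperbolic elements in graphs of free abelian groups \cite{Beeker}. Choose a vertex $x$ on the axis or the inverted edge of $\psi$. If $g\psi g^{-1}=\psi'$, then after multiplying $g$ by a power of $\psi'$, the vertex $gx$ lies in a computable finite set. As $T$ is locally finite, $P=P_x\cap\psi^{-1}P_x\psi$ has finite index in $M_x$. Membership in $P$ is decidable, so we can find generators and a transversal for it. We may therefore assume that $g=g_0h$, where $h\in P$ and $g_0$ belongs to a computable finite set. The equation becomes
\[
h\cdot\psi h^{-1}\psi^{-1}=g_0^{-1}\psi'g_0\psi^{-1}.
\]
The left side is a homomorphism $P\to P_x$ in the variable $h$. So we check whether the right side lies in $P_x$, and if it does we solve a linear system over $\Z$.
\end{proof}

\begin{corollary}[Corollary \ref{D}]\label{cor:dichotomy}
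Let $(G,T)$ be a $1$-free GBS system whose modulus is generated by integers. Each problem in Theorem \ref{thm:decidable} is decidable in all covering subgroups of $G$ if and only if $\Delta(G)$ is virtually cyclic.
\end{corollary}

\begin{proof}
If $\Delta(G)$ is not virtually cyclic, then two of its integer generators are multiplicatively independent, and Theorem \ref{thm:integers} applies. Otherwise the absolute values of its elements form a cyclic group $\langle b\rangle$ with $b\geq1$ rational. Some positive power of $b$ is an integer, so $b$ is an integer. Every covering subgroup gives a $1$-free system with modulus contained in $\langle-1,b\rangle$, and Theorem \ref{thm:decidable} applies to it.
\end{proof}

\end{document}
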